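\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[width=460pt,height=650pt]{geometry}
\allowdisplaybreaks
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cube}{\mathsf C}
\newcommand{\iii}{\mathtt i}
\newcommand{\jjj}{\mathtt j}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Fluctuations of local dimension and recurrence rates\\ for self-similar measures with overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
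Let $\nu$ be a self-similar measure on the line whose maps have a common contraction ratio $\lambda$, and let $h$ be its random walk entropy. No separation condition is assumed and exact overlaps are allowed. We prove that if $h\neq\log(1/\lambda)$, then $\log\nu(B(x,r))$, centred at its mean, satisfies a central limit theorem and a law of the iterated logarithm, and we identify the variance. When $h=\log(1/\lambda)$ the limit law can be non-Gaussian. We also show that the mean cannot in general be replaced by $\dim\nu\cdot\log r$.

For every self-affine measure in $\R^d$ whose maps have a common linear part we prove a Gaussian maximal inequality. We deduce that a critical threshold for recurrence, of the type found by Allen, Baker and B\'ar\'any for separated self-similar sets, exists for all of these measures. On the line we calculate it whenever $h\neq\log(1/\lambda)$. The proofs use ideas from Information Theory and concentration of measure.
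\end{abstract}

\section{Introduction}

The speed at which a typical orbit returns to its starting point is governed by the measure of small balls. At the level of exponents this principle goes back to Boshernitzan \cite{Bos} and to Barreira and Saussol \cite{BS}. For many Ahlfors regular measures it has been sharpened to a zero-one law, see \cite{BF} and the survey \cite{HLV}. For other measures the fluctuations of $\log\nu(B(x,r))$ have to be taken into account.

To be specific, consider an iterated function system (IFS) $\{x\mapsto\lambda x+t_i\}_{i=1}^K$ on $\R$, where $0<\lambda<1$, and a probability vector $p$. Let $\mu$ be the corresponding Bernoulli measure on $\Sigma=\{1,\ldots,K\}^{\N}$, let $\sigma$ be the left shift, and let $\pi(\iii)=\sum_k\lambda^{k-1}t_{i_k}$. The measure $\nu=\mu\circ\pi^{-1}$ is called a \emph{homogeneous self-similar measure}. Given $\psi:\N\to(0,\infty)$ put
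\begin{equation}\label{eq:R}
R_\psi=\{\iii\in\Sigma:\|\pi(\sigma^n\iii)-\pi(\iii)\|\leq\psi(n)\text{ for infinitely many }n\}.
\end{equation}
Under the strong separation condition this is the usual recurrence set of the expanding map on the attractor. Write
\[
h_p=-\sum_ip_i\log p_i,\qquad \rho_p=\sum_ip_i(\log p_i)^2-h_p^2,\qquad \Lambda(u)=\sqrt{2u\log\log u}.
\]
The following is a special case of the final theorem of \cite{ABB}.

\begin{theorem}[Allen, Baker and B\'ar\'any, \cite{ABB}]\label{thm:ABB}
Assume the strong separation condition and let $p$ be non-uniform. Put $\psi_c(n)=\lambda^{(\log n+c\Lambda(\log n))/h_p}$. Then $\mu(R_{\psi_c})=0$ if $c>\sqrt{\rho_p/h_p}$, and $\mu(R_{\psi_c})=1$ if $c<\sqrt{\rho_p/h_p}$.
\end{theorem}

Separation makes a ball comparable to a cylinder, so that $\log\nu(B(x,r))$ is a Birkhoff sum and the classical limit theorems apply. The same mechanism underlies the laws of the iterated logarithm of Przytycki, Urba\'nski and Zdunik \cite{PUZ} for conformal repellers, of Bhouri and Heurteaux \cite{BH} under the open set condition, and of Dolgopyat, Fayad and Liu \cite{DFL} for recurrence on the circle. Leplaideur and Saussol \cite{LS} proved a central limit theorem for a class of skew products, again by a reduction to Birkhoff sums. The counting theorems for recurrence in \cite{HuLV} assume the open set condition. Baker and Koivusalo \cite{BK} allow overlaps, but they study the Lebesgue measure of a different kind of recurrence set.

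In the presence of overlaps a ball may meet exponentially many cylinders of its own size. For some special parameters its measure can be expressed through matrix products \cite{Lal}, but in general there is no such description. Even the law of large numbers is then a deep result. Let $\chi=\log(1/\lambda)$, and let
\[
h=\lim_{n\to\infty}\frac1nH\Big(\sum_{k=1}^n\lambda^{k-1}t_{i_k}\Big)
\]
be the \emph{random walk entropy}, where $H$ is Shannon entropy. By subadditivity the limit is an infimum. If there are no exact overlaps, that is, if distinct words of the same length give distinct sums, then $h=h_p$.

\begin{theorem}[\cite{FH,Hoc,OAI}]\label{thm:dim}
Let $\nu$ be a homogeneous self-similar measure on $\R$. Then $-\frac1n\log\nu(B(x,\lambda^n))$ converges to $\min\{h,\chi\}$, for $\nu$-almost every $x$ and in $L^1(\nu)$.
\end{theorem}

Feng and Hu \cite{FH} proved that the limit exists and is constant. For algebraic $\lambda$ and $t_i$ its value follows from the work of Hochman \cite{Hoc}, see also \cite{BV}. For arbitrary parameters the value is given by the main theorem of the recent preprint \cite{OAI}. Convergence in $L^1$ follows by uniform integrability.

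To our knowledge, no estimate for the size of the fluctuations in Theorem \ref{thm:dim} was known for general overlaps. In this paper we prove the central limit theorem and the law of the iterated logarithm that accompany it, and we use them to remove the separation condition from Theorem \ref{thm:ABB}. The full statements are in the next section. The following special case concerns Bernoulli convolutions. One may take $\lambda=2/3$, for instance.

\begin{theorem}\label{thm:example}
Suppose that $\lambda\in(1/2,1)$ is not a root of a non-zero polynomial with coefficients in $\{-1,0,1\}$. Let $\nu$ be the law of $\sum_{k\geq0}\pm\lambda^k$, where the signs are independent with distribution $p$, and assume that $h_p\neq\chi$. Put $H_\nu(r)=-\int\log\nu(B(x,r))\,d\nu(x)$. Let $\kappa=\sqrt{\rho_p/h_p}$ if $h_p<\chi$, and let $\kappa=0$ if $h_p>\chi$. Then, for $x$ distributed according to $\nu$,
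\[
\frac{\log\nu(B(x,r))+H_\nu(r)}{\sqrt{H_\nu(r)}}\longrightarrow N(0,\kappa^2)\quad\text{in distribution as }r\to0.
\]
Moreover, if $H_\nu(\psi(n))=\log n+c\sqrt{2\log n\log\log\log n}+O(1)$, then $\mu(R_\psi)=0$ for $c>\kappa$ and $\mu(R_\psi)=1$ for $c<\kappa$.
\end{theorem}

\noindent\textbf{Notation.} We write $f\ll g$ or $f=O(g)$ if $|f|\leq Cg$. Constants may depend on the IFS and on $p$, and any further dependence is indicated. Balls are closed. If $\xi$ is a random variable with finitely many values, then $\PP(\xi\mid\cG)$ denotes $\PP(\xi=x\mid\cG)$ evaluated at $x=\xi$. We put $\imath(\xi)=-\log\PP(\xi)$, so that $H(\xi)=\E\,\imath(\xi)$. Relative entropy is denoted by $D(\cdot\|\cdot)$. Intervals of indices are sets of integers.

\section{Background and statement of results}
\subsection{Background on homogeneous measures}

Let $A$ be an invertible $d\times d$ matrix with $\lambda:=\|A\|<1$. Let $t_1,\ldots,t_K\in\R^d$ be distinct, where $K\geq2$, and let $p$ be a probability vector with positive entries. For $T\subset\N$ and $\iii\in\Sigma$ put
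\[
X_T(\iii)=\sum_{k\in T}A^{k-1}t_{i_k},\qquad X_n=X_{[1,n]},\qquad\pi=X_{\N}.
\]
We call $\nu=\mu\circ\pi^{-1}$ a \emph{homogeneous self-affine measure}, and we define $R_\psi$ by \eqref{eq:R}. The setting of the introduction is $d=1$ and $A=\lambda$. We write
\[
H_\nu(r)=-\int\log\nu(B(x,r))\,d\nu(x),\qquad \ell_n(\iii)=-\log\nu(B(\pi\iii,\lambda^n)),\qquad H_n=\E\ell_n=H_\nu(\lambda^n).
\]
Let $\eta$ be any probability measure on $\R^d$. Let $P(y)$ be either $B(y,r)$ or the cell containing $y$ in a fixed cubical grid of side $r$. Summing over the cells of a grid gives the familiar bound
\begin{equation}\label{eq:cover}
\int\frac{\eta(B(y,Cr))}{\eta(P(y))}\,d\eta(y)\ll_C1.
\end{equation}
In particular $H_\nu(r/2)=H_\nu(r)+O(1)$. Since the measure of a ball is monotone in its radius, our statements about the radii $\lambda^n$ therefore extend to all radii.

We also have $n\ll H_n\ll n$ for large $n$. The upper bound follows from \eqref{eq:cover}. For the lower bound, note that $\nu$ has the self-affine measure of $\{A^Lx+t_i\}$ as a convolution factor. For large $L$ this IFS is strongly separated, so every ball of radius $\lambda^n$ has exponentially small measure.

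\subsection{Statement of results}

Our first theorem bounds the fluctuations. It holds in every dimension and makes no assumption on the overlaps.

\begin{theorem}\label{thm:conc}
Let $\nu$ be a homogeneous self-affine measure. There exists $c>0$ such that
\begin{equation}\label{eq:conc}
\mu\Big(\max_{n\leq N}|\ell_n-H_n|\geq s\sqrt N\Big)\ll e^{-cs^2}\qquad\text{for all }N\in\N\text{ and }0\leq s\leq\sqrt N.
\end{equation}
Moreover, there exists $\kappa\in[0,\infty)$ such that
\begin{equation}\label{eq:kappa}
\limsup_{r\to0}\frac{\log\nu(B(x,r))+H_\nu(r)}{\Lambda(H_\nu(r))}=\kappa\qquad\text{for $\nu$-almost every }x.
\end{equation}
If the strong separation condition holds and $p$ is non-uniform, then $\kappa>0$.
\end{theorem}

The next theorem is our main result.

\begin{theorem}\label{thm:main}
Let $\nu$ be a homogeneous self-similar measure on $\R$ with $h\neq\chi$. Put
\[
\rho=\begin{cases}\displaystyle\lim_{n\to\infty}\tfrac1n\Var\imath(X_n)&\text{if }h<\chi,\\[1ex] 0&\text{if }h>\chi.\end{cases}
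\]
This limit exists and is finite. We have $\frac1n\Var\ell_n\to\rho$, and $(\ell_n-H_n)/\sqrt n\to N(0,\rho)$ in distribution. Furthermore, $\mu$-almost surely,
\[
\limsup_{n\to\infty}\frac{\ell_n-H_n}{\sqrt{2n\log\log n}}=\sqrt\rho\qquad\text{and}\qquad\liminf_{n\to\infty}\frac{\ell_n-H_n}{\sqrt{2n\log\log n}}=-\sqrt\rho.
\]
In particular $\kappa=\sqrt{\rho/h}$.
\end{theorem}

If $h<\chi$ and there are no exact overlaps, then $\rho=\rho_p$. So overlaps that are not exact may change the mean of $\ell_n$, but they leave its limiting variance unchanged until $h$ reaches $\chi$. Beyond that point the variance is zero.

The proof of Theorem \ref{thm:main} applies Theorem \ref{thm:dim} to $\nu$ and to some auxiliary measures. If $\lambda$ and the $t_i$ are algebraic, then so are the parameters of these measures, and \cite{OAI} is not needed. Theorems \ref{thm:conc}, \ref{thm:rec} and \ref{thm:sharp} do not use Theorem \ref{thm:dim}.

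The constant $\kappa$ is the critical constant for recurrence.

\begin{theorem}\label{thm:rec}
Let $\nu$ be a homogeneous self-affine measure, let $\kappa$ be given by \eqref{eq:kappa}, and let $\eps>0$.
\begin{enumerate}
\item[(a)] If $H_\nu(\psi(n))\geq\log n+(\kappa+\eps)\sqrt{2\log n\log\log\log n}$ for all large $n$, then $\mu(R_\psi)=0$.
\item[(b)] If $H_\nu(\psi(n))\leq\log n+(\kappa-\eps)\sqrt{2\log n\log\log\log n}$ for all large $n$, then $\mu(R_\psi)=1$.
\end{enumerate}
\end{theorem}

Theorems \ref{thm:main} and \ref{thm:rec} imply Theorem \ref{thm:example}. They also contain Theorem \ref{thm:ABB}, where $H_n=h_pn+O(1)$. For $d\geq2$, Theorem \ref{thm:rec} gives a sharp threshold for the non-conformal expanding maps on strongly separated homogeneous self-affine sets.

Our last theorem shows that neither the assumption $h\neq\chi$ nor the centring by $H_n$ can be dispensed with.

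\begin{theorem}\label{thm:sharp}
Let $d=1$ and $K=3$.
\begin{enumerate}
\item[(a)] Let $\lambda\in(1/3,1/2)$ and $h_p=\chi$. For Lebesgue almost every $(t_1,t_2,t_3)$ we have $h=\chi$, and $(\ell_n-H_n)/\sqrt n$ converges in distribution to $\sqrt{\rho_p}\,(\sqrt{2/\pi}-|Z|)$. Here $Z$ is a standard Gaussian and $\rho_p>0$.
\item[(b)] Let $\lambda=1/10$, let $p$ be given, and let $g(n)\to\infty$. There exists $t$ such that the IFS with translations $0,1,t$ has no exact overlaps, but $H_n\leq h_pn-n/g(n)$ for infinitely many $n$. Moreover, the functions in Theorem \ref{thm:ABB} satisfy $\mu(R_{\psi_c})=1$ for every $c\in\R$.
\end{enumerate}
\end{theorem}

We do not classify the limit laws when $h=\chi$, and we do not calculate $\kappa$ when $d\geq2$. We also do not treat unequal contraction ratios, or Gibbs measures other than Bernoulli measures.

The proofs start from the fact that changing one digit translates $\pi\iii$ by a fixed vector. This changes $\ell_n$ by a bounded amount in probability, whatever the overlaps are. For Theorem \ref{thm:main} we must show that, when $h<\chi$, resampling a block $I$ of $L$ digits changes $\ell_n-\imath(X_I)$ by $o(\sqrt L)$. Theorem \ref{thm:dim} comes with no rate and does not give this directly. We therefore add noise which erases a sparse periodic family of blocks, and apply Theorem \ref{thm:dim} to the resulting self-similar measure. This gives the much stronger bound $O(\log L)$ on average over the blocks.

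Several ingredients are borrowed. Conditioning on a rare event and comparing it with the product measure coordinate by coordinate is the idea of Marton's method \cite{Mar}. Related continuity estimates for entropy appear in \cite{PW}, and related variance bounds for the information content of Markov chains appear in \cite{Sal}. Deducing information about single digits from entropy rates is in the spirit of the area theorem of coding theory, see \cite{Kud}.

Section \ref{sec:tools} collects our tools. Theorems \ref{thm:conc}, \ref{thm:main} and \ref{thm:sharp} are proved in Sections \ref{sec:conc}, \ref{sec:main} and \ref{sec:sharp}. Section \ref{sec:rec} contains the applications to recurrence.

\section{Probabilistic tools}\label{sec:tools}

For $T\subset\N$ let $\E_T$ denote the average, with weights $p$, over the digits with indices in $T$. Suppose that these digits have law $p$ and are independent of each other and of all other digits. If $T$ is partitioned into sets $T_1,\ldots,T_r$, then
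\begin{equation}\label{eq:ES}
\|g-\E_Tg\|_q^2\ll\sum_{l=1}^r\|g-\E_{T_l}g\|_q^2\qquad\text{for }q\in\{2,4\}.
\end{equation}
For $q=2$ this is the Efron--Stein inequality \cite{BLM}. For $q=4$ it follows from Burkholder's and Minkowski's inequalities, because the $l$th martingale difference is a conditional expectation of $g-\E_{T_l}g$.

The next lemma is a variant of a maximal inequality of Barron \cite{Bar}.

\begin{lemma}\label{lem:max}
Let $Z_0=0,Z_1,\ldots,Z_r$ be integrable and suppose that $(e^{-Z_n})$ is a supermartingale. Then $\delta=\E Z_r$ is non-negative and $\E\max_n|Z_n|\ll\delta+\sqrt\delta$, with an absolute constant.

In particular, if $\xi$ takes finitely many values and $\cG_0\subset\cdots\subset\cG_r$ are $\sigma$-algebras, then
\begin{equation}\label{eq:posterior}
\E\max_n\Big|\log\frac{\PP(\xi\mid\cG_n)}{\PP(\xi\mid\cG_0)}\Big|\ll\delta+\sqrt\delta,\qquad\text{where }\delta=H(\xi\mid\cG_0)-H(\xi\mid\cG_r).
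\end{equation}
\end{lemma}

\begin{proof}
By Jensen's inequality $(Z_n)$ is a submartingale. So the function $\phi(z)=e^{-z}-1+z\geq0$ satisfies $\E\phi(Z_\tau)\leq\delta$ for every stopping time $\tau\leq r$. It follows that
\[
\PP(\max|Z_n|\geq s)\ll\delta/s^2\quad(0<s\leq1),\qquad\PP(\min Z_n\leq-s)\ll\delta e^{-s}\quad(s\geq1).
\]
Given the past up to $\tau$, Markov's inequality shows that $Z_r\geq Z_\tau-\log2$ with probability at least $1/2$. Hence
\[
\int_1^\infty\PP(\max Z_n\geq s)\,ds\leq2\,\E(Z_r-1+\log2)_+\ll\E\phi(Z_r)\leq\delta.
\]
Integrating the first two bounds proves the first claim. For the second, take $Z_n$ to be the logarithm in \eqref{eq:posterior} and use the filtration generated by $\cG_n$ and $\xi$.
\end{proof}

It is convenient to replace balls by randomly placed cubes, as in \cite{Var}. For $n\geq0$ let $s_n$ be the integer power of $2$ in $(\lambda^n/2,\lambda^n]$. Let $U$ be uniform on $[0,1)^d$ and independent of all other variables. Let $\cube_n$ be the cell of the grid $U+s_n\Z^d$ that contains the origin. For a bounded random vector $Y$ with law $\eta$, put
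\[
f_n(Y)=-\log\eta(Y+\cube_n),\qquad H(Y;n)=\E f_n(Y).
\]
The offset $V=Y+U\bmod\Z^d$ is uniform and independent of the variables other than $U$, and $Y+\cube_n$ is the cell of $V+s_n\Z^d$ containing $Y$. Given $V$, these grids are fixed nested partitions. Thus the $\sigma$-algebras $\cG_n(Y)$ generated by $V$ and $Y+\cube_n$ increase with $n$, and $H(Y;n)$ is the entropy of the cell given $V$. It is unchanged when $Y$ is translated.

If $Y'$ has law $\eta'$ and $\|Y-Y'\|\leq C\lambda^n$, then \eqref{eq:cover}, applied to $\eta$ and to $\eta'$, gives
\begin{equation}\label{eq:compare}
\E\exp\big|f_n(Y)+\log\eta'(B(Y',\lambda^n))\big|\ll_C1.
\end{equation}
If $\xi$ takes finitely many values and is independent of $Y$, then Bayes' formula gives
\begin{equation}\label{eq:Bayes}
f_n(Y+\xi)-f_n(Y)=\log\frac{\PP(\xi\mid\cG_n(Y+\xi))}{\PP(\xi)}.
\end{equation}
So $H(Y+\xi;n)-H(Y;n)$ is the mutual information between $\xi$ and the cube $Y+\xi+\cube_n$. It can only decrease when this cube is translated by a further independent vector. For independent $Y,\xi_1,\ldots,\xi_r$ we obtain the Kaimanovich--Vershik inequality \cite{KV,Var}
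\begin{equation}\label{eq:KV}
H\Big(Y+\sum_l\xi_l;n\Big)-H(Y;n)\leq\sum_l\big(H(Y+\xi_l;n)-H(Y;n)\big).
\end{equation}
Since conditioning reduces entropy, neither $H(Y;n)$ nor $H(Y;n')-H(Y;n)$, for $n'\geq n$, decreases when an independent vector is added to $Y$.

The following lemma describes the effect of changing one digit.

\begin{lemma}\label{lem:digit}
Let $Y=W+u_i$, where $u_1,\ldots,u_K$ are fixed vectors and $i$ has law $p$ and is independent of $W$. Let $\eta$ be the law of $Y$, fix digits $a$ and $b$, and put
\[
\Delta_n=\log\eta(W+u_b+\cube_n)-\log\eta(W+u_a+\cube_n).
\]
The following hold with constants depending only on $p$.
\begin{enumerate}
\item[(a)] $\PP(\sup_n|\Delta_n|>s)\ll e^{-s}$ for all $s>0$.
\item[(b)] There is a non-decreasing sequence $(w_n)$ in $[0,1]$ such that, for all $n_0\leq n_1$,
\[
\E\max_{n_0\leq n\leq n_1}(\Delta_n-\Delta_{n_0})^2\ll(w_{n_1}-w_{n_0})^{1/8}.
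\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta'(\cdot)=\eta(\cdot+u_b-u_a)$ and $y=W+u_a$. Then $e^{\Delta_n}=\eta'(y+\cube_n)/\eta(y+\cube_n)$, and the law of $y$ is at most $\eta/p_a$. When $y$ is instead sampled from $\eta$, this ratio is a supermartingale with mean at most $1$. Hence $\PP(\sup\Delta_n>s)\leq e^{-s}/p_a$. Exchanging $a$ and $b$ proves (a).

Put $q_n=\eta'(y+\cube_n)/(\eta+\eta')(y+\cube_n)$. When $y$ is sampled from $(\eta+\eta')/2$, this is a martingale with values in $[0,1]$. Let $w_n$ be its second moment. Doob's inequality shows that $q^*=\max_{n_0\leq n\leq n_1}|q_n-q_{n_0}|$ satisfies $\E (q^*)^2\ll w_{n_1}-w_{n_0}$, and this remains true for $y=W+u_a$.

Write $\Delta^*=\sup_n|\Delta_n|$. Since $\Delta_n=\log(q_n/(1-q_n))$, we have $|\Delta_n-\Delta_{n_0}|\leq4e^{\Delta^*}q^*$. The maximum in (b) is therefore at most $(2\Delta^*)^{7/4}(4e^{\Delta^*}q^*)^{1/4}$. Now apply (a) and the Cauchy--Schwarz inequality.
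\end{proof}

If $Y$ takes finitely many values, then $f_n(Y)=\imath(Y)$ for large $n$. So part (a) also bounds the effect of one digit on $\imath(Y)$.

\section{Proof of Theorem \ref{thm:conc}}\label{sec:conc}

Fix $N$. We regard $\mu$ also as a measure on $\Sigma_N=\{1,\ldots,K\}^N$. For a probability measure $Q$ on $\Sigma_N$, let $\eta_Q$ be the law of $X_N$ under $Q$. For $\iii$ in the support of $Q$ and $0\leq n\leq N$, put
\[
F_n^Q(\iii)=-\int\log\eta_Q(X_N(\iii)+\cube_n)\,dU,\qquad F_n=F_n^\mu.
\]
By Jensen's inequality, the moment bounds of Section \ref{sec:tools} survive this averaging over $U$. In particular \eqref{eq:compare} gives
\begin{equation}\label{eq:Fl}
\E e^{|F_n-\ell_n|}\ll1\qquad\text{and}\qquad\E F_n=H_n+O(1).
\end{equation}

\noindent\textbf{Part 1. The expected maximum.}

\begin{lemma}\label{lem:mean}
We have $\Var F_n\ll N$ for $n\leq N$, and $\E\max_{n\leq N}|F_n-\E F_n|\ll\sqrt N$.
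\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:ES} and Lemma \ref{lem:digit}(a). For the second, average the sequences given by Lemma \ref{lem:digit}(b) over the $N$ positions and the $K^2$ pairs of digits. This gives a non-decreasing sequence $(w_n)$ in $[0,1]$. Fix a sign and let $\tilde F_n=\pm(F_n-\E F_n)$. For $T=[n_0,n_1]$ put
\[
w(T)=w_{n_1}-w_{n_0},\qquad G_T=\max_{n\in T}(\tilde F_n-\tilde F_{n_0}).
\]
By \eqref{eq:ES}, Lemma \ref{lem:digit}(b) and concavity, $G_T$ and each $\tilde F_n-\tilde F_{n_0}$ with $n\in T$ have standard deviation $O(\sqrt N\,w(T)^{1/16})$.

Suppose that $n_0<n_1$, and let $l<n_1$ be maximal with $w([n_0,l])\leq w(T)/2$. Then $T'=[n_0,l]$ and $T''=[l+1,n_1]$ both have weight at most $w(T)/2$, and
\[
G_T=\max\{G_{T'},\ \tilde F_{l+1}-\tilde F_{n_0}+G_{T''}\}.
\]
The expected maximum of two variables is at most the larger of their means plus the sum of their standard deviations. Therefore
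\[
\E G_T\leq\max\{\E G_{T'},\E G_{T''}\}+O(\sqrt N\,w(T)^{1/16}).
\]
We iterate until we reach a single point, where $G=0$. The errors form a geometric series, so $\E G_{[0,N]}\ll\sqrt N$. Together with $\Var F_0\ll N$ this proves the lemma.
\end{proof}

\noindent\textbf{Part 2. Interpolation between measures.}

The following setup is used again in Section \ref{sec:main}. Cut $[1,N]$ into consecutive \emph{segments} $M_1,\ldots,M_J$ of length $m$, the last one possibly shorter. Given $Q$, let $Q_j$ be the product of the marginal of $Q$ on $M_1\cup\cdots\cup M_j$ with the Bernoulli measure on the remaining digits. Then $Q_0=\mu$ and $Q_J=Q$. By the chain rule,
\[
\sum_{j=1}^JD_j=D(Q\|\mu),\qquad\text{where }D_j=D(Q_j\|Q_{j-1}).
\]
Let $\cN\subset[0,N]$, and let $\Theta:\R^{\cN}\to\R$ be $1$-Lipschitz for the maximum norm. Let $S_n$ be functions on $\Sigma_N$ which change by at most $C_0$ when one digit is changed. Put
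\[
\Phi_j=\Theta\big((F_n^{Q_j}-S_n)_{n\in\cN}\big),\qquad v_j=\E_{Q_{j-1}}\big(\Phi_{j-1}-\E_{M_j}\Phi_{j-1}\big)^2.
\]
Note that $\Phi_0$ does not depend on $Q$. The function changes together with the measure, and so Lemma \ref{lem:digit} applies at every step to the digits of the next segment.

\begin{proposition}\label{prop:hybrid}
Suppose that $E=\{\Phi_0\geq x\}$ is non-empty. Let $Q=\mu(\cdot\mid E)$ and $D=-\log\mu(E)$. Then
\[
x\leq\E\Phi_0+C\sqrt{D\Big(J+\sum_jv_j\Big)}+C'J^{1/4}D^{3/4},
\]
where $C$ is absolute and $C'$ depends only on $p$, $m$ and $C_0$.
\end{proposition}

\begin{proof}
Let $Q'$ be absolutely continuous with respect to $Q''$. Under $Q'$ the ratio $\eta_{Q''}(X_N+\cube_n)/\eta_{Q'}(X_N+\cube_n)$ is a supermartingale with mean at most $1$. So Lemma \ref{lem:max} and the log-sum inequality give
\begin{equation}\label{eq:change}
\E_{Q'}\max_{n\leq N}|F_n^{Q'}-F_n^{Q''}|\ll D(Q'\|Q'')+\sqrt{D(Q'\|Q'')}.
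\end{equation}
Since $D(Q\|\mu)=D$, it follows that $x\leq\E_Q\Phi_0\leq\E_Q\Phi_J+O(D+\sqrt D)$.

Write $dQ_j/dQ_{j-1}=1+\zeta$ and $g=\Phi_{j-1}-\E_{M_j}\Phi_{j-1}$. Since $\E_{M_j}\zeta=0$,
\begin{equation}\label{eq:step}
\E_{Q_j}\Phi_j-\E_{Q_{j-1}}\Phi_{j-1}=\E_{Q_j}(\Phi_j-\Phi_{j-1})+\E_{Q_{j-1}}(\zeta g).
\end{equation}
By \eqref{eq:change} the first term is $O(D_j+\sqrt{D_j})$. For the second we take norms with respect to $Q_{j-1}$. We have $\zeta\ll_m1$ and $D_j=\E_{Q_{j-1}}((1+\zeta)\log(1+\zeta)-\zeta)$. Hence
\[
\|\zeta1_{\zeta\leq1}\|_2\ll D_j^{1/2}\qquad\text{and}\qquad\|\zeta1_{\zeta>1}\|_{4/3}\ll_mD_j^{3/4}.
\]
Also $\|g\|_4\ll_{m,C_0}1$, by \eqref{eq:ES} and Lemma \ref{lem:digit}(a). By H\"older's inequality the second term in \eqref{eq:step} is at most $C\sqrt{D_jv_j}+C'D_j^{3/4}$. We now sum over $j$ and use H\"older's inequality again. The terms $O(D)$ are absorbed because $D\ll_mJ$.
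\end{proof}

\noindent\textbf{Part 3. Completion of the proof.}

Take $m=1$, $\cN=[0,N]$ and $S_n=\E F_n$, and let $\Theta$ be the maximum norm. Then $v_j\ll1$ by Lemma \ref{lem:digit}(a), and $\E\Phi_0\ll\sqrt N$ by Lemma \ref{lem:mean}. Since $D\ll N$, Proposition \ref{prop:hybrid} gives $x\ll\sqrt N+\sqrt{DN}$. In other words $\mu(\Phi_0\geq s\sqrt N)\ll e^{-cs^2}$. By \eqref{eq:Fl},
\begin{equation}\label{eq:Fl2}
\mu\Big(\max_{n\leq N}|F_n-\ell_n|\geq u\Big)\ll Ne^{-u}.
\end{equation}
Taking $u=s\sqrt N/2$, where we may assume $1\leq s\leq\sqrt N$, proves \eqref{eq:conc}.

By \eqref{eq:conc} and the Borel--Cantelli Lemma along $N=2^l$, the upper limit in \eqref{eq:kappa} is almost surely finite. It is non-negative because the quotient tends to zero in probability. By \eqref{eq:compare} we have $\ell_n=f_n(\pi\iii)+O(\log n)$ almost surely. So Lemma \ref{lem:digit}(a) shows that the upper limit is almost surely unaffected by changing a digit. It is therefore constant, by Kolmogorov's zero-one law.

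Finally, assume strong separation and $\rho_p>0$. Take $k=\lfloor\theta n\rfloor$ with $\theta>0$ small. For large $n$ the ball $B(\pi\iii,\lambda^n)$ meets only one cylinder of level $k$, and so
\[
\ell_n(\iii)=-\log(p_{i_1}\cdots p_{i_k})+g_n(\sigma^k\iii)
\]
for some function $g_n$. The two terms are independent, so $\Var g_n\leq\Var\ell_n\ll n$. By the law of the iterated logarithm, for any $n_0$ there is almost surely a first $n\geq n_0$ at which the first term lies below its mean by $\sqrt{\rho_pk\log\log k}$. Given this $n$, we have $g_n\leq\E g_n+O(\sqrt n)$ with probability at least $1/2$. Letting $n_0\to\infty$ gives $\kappa>0$.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Now $d=1$ and $h\neq\chi$. Given $L\in\N$, we call the intervals $[lL+1,(l+1)L]$, $l\geq0$, \emph{blocks}. Define
\[
W_n=\sum_{\text{blocks }I\subset[1,n]}\big(\imath(X_I)-H(X_I)\big)\quad\text{if }h<\chi,\qquad W_n=0\quad\text{if }h>\chi.
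\]
This is a sum of independent, identically distributed variables. We use the setup of Part 2 of Section \ref{sec:conc} with $S_n=\E F_n+W_n$. The theorem will follow from the next estimate.

\begin{proposition}\label{prop:key}
Let $0<\eps<1/2$. For every sufficiently large $L$ there exists $m\geq L$ such that the following holds for all sufficiently large $N$. If $D(Q\|\mu)\leq\log N$ and $\cN\subset[(1-\eps)N,N]$, then for every $\Theta$,
\[
\sum_{j=1}^Jv_j\ll\eps N.
\]
The implied constant does not depend on $\eps$, $L$ or $m$.
\end{proposition}

The length $m$ will be a multiple of $L$. Whenever we consider digits in $M_j$, we work under $Q_{j-1}$ and write $Y=X_N$ and $\Phi=\Phi_{j-1}$. Lemma \ref{lem:digit}(a) and the remark following it give $\|\Phi-\E_{\{k\}}\Phi\|_4\ll1$ for $k\in M_j$, uniformly in $L$. So by \eqref{eq:ES},
\begin{equation}\label{eq:crude}
\|\Phi-\E_T\Phi\|_4\ll\sqrt{\#T}\qquad\text{for }T\subset M_j.
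\end{equation}
We will prove much better bounds in $L^1$, and combine them with \eqref{eq:crude} through
\begin{equation}\label{eq:interp}
\|g\|_2^2\leq\|g\|_1^{2/3}\|g\|_4^{4/3}.
\end{equation}

\noindent\textbf{Part 1. Two entropy estimates.}

For $T\subset[1,N]$, let $\cH_j(n\mid T)$ be the entropy under $Q_j$ of the cell $X_N+\cube_n$, given the offset $V$ and the digits in $T$. We omit $T$ when it is empty.

\begin{lemma}\label{lem:cont}
Fix $m$ and suppose that $D(Q\|\mu)\leq\log N$. There are numbers $e_j$ with $\sum_je_j=o(N)$, uniformly in $Q$, such that $|\cH_j(n\mid T)-\cH_{j-1}(n\mid T)|\leq e_j$ for all $n$ and $T$.
\end{lemma}

\begin{proof}
By Pinsker's inequality, $Q_j$ and $Q_{j-1}$ can be coupled so that the two words agree outside $M_j$ and differ with probability at most $\sqrt{D_j}$. Let $R$ record both restrictions to $M_j$ when they differ, and let it take a dummy value otherwise. Then $H(R)\ll_mD_j^{1/4}$.

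Given $R$, the two values of $X_N$ differ by a constant, and the two strings of digits in $T$ determine each other. So the two entropies agree after conditioning on $R$. This conditioning lowers each of them by at most $e_j:=H(R)$. Finally, $\sum_jD_j^{1/4}\leq N^{3/4}(\log N)^{1/4}$.
\end{proof}

The second estimate says that exact overlaps lose little entropy across a single cut. Its proof follows an argument of Garsia \cite{Gar}. For an interval $T$ and $R\geq1$ let
\[
\Gamma_T(R)=\Big\{\sum_{k\in T}\sum_{a=1}^Kc_{k,a}\lambda^{k-1}t_a:\ c_{k,a}\in\Z,\ |c_{k,a}|\leq R\Big\}.
\]

\begin{lemma}\label{lem:cut}
Let $T$ and $T'$ be adjacent intervals of length at most $n$. If $\xi\in\Gamma_T(R)$ and $\xi'\in\Gamma_{T'}(R)$ are independent, then $H(\xi+\xi')\geq H(\xi)+H(\xi')-O(\log(2nR))$.
\end{lemma}

\begin{proof}
Given $\xi+\xi'$, the number of possible values of $\xi$ is at most $\#(\Gamma_T(2R)\cap\Gamma_{T'}(2R))$. We show that this is at most $(2nR)^{O(1)}$.

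Choose a basis for the $\Q(\lambda)$-span of the $t_a$ in which their coordinates lie in $\Z[\lambda]$. Suppose these coordinates are polynomials in $\lambda$ of degree at most $s$. After dividing by a fixed power of $\lambda$, each coordinate $z$ of an element of the intersection has two representations
\[
z=\sum_{k=-n}^sc_k\lambda^k=\sum_{k=0}^{n+s}c_k'\lambda^k,
\]
with integer coefficients of size $O(R)$. If $\lambda$ is transcendental, then the representations coincide and there are $O(R^{s+1})$ choices for $z$.

Suppose that $\lambda$ is algebraic. At a place $v$ of $\Q(\lambda)$, use the first representation if $|\lambda|_v\geq1$ and the second otherwise. This gives $|z|_v\leq\max\{1,|\lambda|_v\}^s$ at the finite places, and shows that every conjugate of $z$ is $O(nR)$. Choose $b\in\N$ with $b\lambda$ integral. Then $b^sz$ is an algebraic integer in $\Q(\lambda)$ whose conjugates are $O(nR)$. There are at most $(2nR)^{O(1)}$ such integers.
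\end{proof}

\noindent\textbf{Part 2. Proof of Proposition \ref{prop:key} when $h>\chi$.}

Let $L$ be so large that $Lh-\log K>L\chi$, and take $m=L$. For $k\in M_j$, let $\delta_k\leq\log K$ be the mutual information under $Q_{j-1}$ between the $k$th digit and $\cG_N(Y)$. By \eqref{eq:Bayes} and \eqref{eq:posterior}, starting from the trivial $\sigma$-algebra,
\[
\E\max_{n\leq N}|f_n(Y)-f_n(Y-X_{\{k\}})|\ll\sqrt{\delta_k}.
\]
The variables $f_n(Y-X_{\{k\}})$ do not depend on the $k$th digit, and so $\|\Phi-\E_{\{k\}}\Phi\|_1\ll\sqrt{\delta_k}$. By \eqref{eq:ES}, \eqref{eq:crude} and \eqref{eq:interp} we get $\sum_jv_j\ll\sum_k\delta_k^{1/3}$. It therefore suffices to prove that $\sum_k\delta_k=o(N)$.

Let $T$ be a residue class modulo $L$ in $[1,N]$, and let $T_j=T\cap[1,jm]$. Under $Q_{j-1}$ the digits in $T\cap M_j$ are independent of each other and of the digits in $T_{j-1}$. Hence
\[
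\sum_{k\in T\cap M_j}\delta_k\leq\cH_{j-1}(N\mid T_{j-1})-\cH_{j-1}(N\mid T_j).
\]
Summing over $j$ and using Lemma \ref{lem:cont} twice, we obtain
\[
\sum_{k\in T}\delta_k\leq\cH_0(N)-\cH_J(N\mid T)+o(N)\leq\cH_0(N)-\cH_0(N\mid T)+o(N).
\]
Trivially $\cH_0(N)\leq\chi N+O(1)$. Deleting a residue class of digits from the series for $\pi$ gives a self-similar measure with ratio $\lambda^L$. Its random walk entropy is at least $Lh-\log K>L\chi$. By Theorem \ref{thm:dim} and \eqref{eq:compare}, $\cH_0(N\mid T)=\chi N+o(N)$. Summing over the $L$ classes finishes this case.

\medskip
\noindent\textbf{Part 3. Proof of Proposition \ref{prop:key} when $h<\chi$.}

For each block $I$ we introduce the noise
\[
\xi_I=\sum_{k\in I}\sum_{a=1}^Kc_{k,a}\lambda^{k-1}t_a,
\]
where the $c_{k,a}$ are uniform on $\{1,\ldots,4L\}$ and independent of each other and of everything else. The number $\beta=H(X_I+\xi_I)-H(X_I)$ does not depend on $I$, and $\beta\leq H(\xi_I)\leq KL\log(4L)$. We take $L$ so large that
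\begin{equation}\label{eq:room}
L^2h+\beta<L^2\chi.
\end{equation}
Let $m$ be a large multiple of $L^2$, and let $J_0=\lfloor(1-\eps)N/m\rfloor$. For $j\leq J_0$ and a block $I\subset M_j$ define, under $Q_{j-1}$,
\[
\delta_I=\beta-\big(H(Y+\xi_I;jm)-H(Y;jm)\big).
\]
This is the information about $\xi_I$ that is lost when the exact value of $X_I+\xi_I$ is replaced by an approximate value of $Y+\xi_I$.

\begin{lemma}\label{lem:block}
We have $\delta_I\geq0$ and $\|\Phi-\E_I\Phi\|_1\ll1+\delta_I$.
\end{lemma}

\begin{proof}
Write $\xi=\xi_I$. Let $\cG_\infty$ be generated by $Y-X_I$, $X_I+\xi$ and the offset $Y+\xi+U\bmod\Z$. It contains every $\cG_n(Y+\xi)$. Since $Y-X_I$, $X_I$ and $\xi$ are independent,
\[
\log\frac{\PP(\xi\mid\cG_\infty)}{\PP(\xi)}=\imath(X_I+\xi)-\imath(X_I),
\]
and this has mean $\beta$. By \eqref{eq:Bayes} we get $\delta_I=H(\xi\mid\cG_{jm}(Y+\xi))-H(\xi\mid\cG_\infty)\geq0$. Now apply \eqref{eq:posterior} to $\cG_{jm}(Y+\xi)\subset\cdots\subset\cG_N(Y+\xi)\subset\cG_\infty$. It shows that
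\[
G=\max_{jm\leq n\leq N}\Big|\big(f_n(Y)-\imath(X_I)\big)-\big(f_n(Y+\xi)-\imath(X_I+\xi)\big)\Big|
\]
satisfies $\E G\ll1+\delta_I$. The second bracket depends only on $U$, $Y-X_I$ and $X_I+\xi$.

Resample the digits in $I$, and mark the new variables with primes. This moves at most $2L$ of the coefficients of $X_I$, each by one. Given both words, the laws of $X_I+\xi$ and $X_I'+\xi$ are therefore within $2L/(4L)=1/2$ in total variation. So we can choose copies $\xi$ and $\xi'$ of the noise, each independent of the two words and $U$, such that $X_I+\xi=X_I'+\xi'$ with conditional probability at least $1/2$. On this event
\[
\max_{jm\leq n\leq N}\Big|\big(f_n(Y)-\imath(X_I)\big)-\big(f_n(Y')-\imath(X_I')\big)\Big|\leq G+G'.
\]
The left-hand side does not involve the noise, so its mean is at most $4\E G$. Every $n\in\cN$ satisfies $n\geq jm$, and then $S_n-\imath(X_I)$ does not depend on the digits in $I$. Since $\Theta$ is $1$-Lipschitz, the lemma follows.
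\end{proof}

\begin{lemma}\label{lem:average}
If $m$ is large enough in terms of $L$, then for all large $N$,
\[
\sum_{j\leq J_0}\sum_{I\subset M_j}\delta_I\ll\frac{N\log L}{L}.
\]
\end{lemma}

\begin{proof}
Divide the blocks into $L$ classes, each consisting of every $L$th block, and fix one class. Adding the noises $\xi_I$ of this class to $\pi\iii$ produces a homogeneous self-similar measure $\tilde\nu$ with ratio $\lambda^{L^2}$. For $n$ divisible by $L^2$, let $\tilde X_n$ be the sum of $X_n$ and of the noises of this class with $I\subset[1,n]$.

We apply Lemma \ref{lem:cut} at both ends of the noisy block in $[1,L^2]$. Since $H(X_T)\geq h\#T$ for every interval $T$, we get
\[
H(\tilde X_{L^2})\geq L^2h+\beta-O(\log L).
\]
The same lemma gives $H(\tilde X_{2n})\geq2H(\tilde X_n)-O(\log n)$ for $n=2^lL^2$. Dividing by $2^{l+1}$ and summing over $l$ shows that the random walk entropy of $\tilde\nu$ is at least $L^2h+\beta-O(\log L)$. By \eqref{eq:room}, Theorem \ref{thm:dim} for $\tilde\nu$, and \eqref{eq:compare}, we may fix $m$ so large that
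\begin{equation}\label{eq:noisy}
H(\lambda^n\tilde X_m;n+m)-H(\lambda^n\tilde X_m;n)\geq hm+\frac m{L^2}\big(\beta-O(\log L)\big)
\end{equation}
for all $n\geq0$ and each of the $L$ classes.

Now fix $j\leq J_0$ and put $n=(j-1)m$. Let $\Xi$ be the sum of the $m/L^2$ noises of our class in $M_j$, and let $a_j=\cH_{j-1}(n+m)-\cH_{j-1}(n)$. Under $Q_{j-1}$, the variable $Y+\Xi$ is the sum of a copy of $\lambda^n\tilde X_m$ and an independent variable. So $H(Y+\Xi;n+m)-H(Y+\Xi;n)$ is at least the right-hand side of \eqref{eq:noisy}. Also $H(Y+\Xi;n)\geq H(Y;n)$. Therefore
\[
H(Y+\Xi;jm)-H(Y;jm)\geq hm-a_j+\frac m{L^2}\big(\beta-O(\log L)\big).
\]
By \eqref{eq:KV}, the left-hand side is at most the sum of $\beta-\delta_I$ over the blocks of our class in $M_j$. The terms involving $\beta$ cancel. Summing over the $L$ classes gives
\[
\sum_{I\subset M_j}\delta_I\leq L(a_j-hm)+O\Big(\frac{m\log L}L\Big).
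\]
Finally, Lemma \ref{lem:cont} shows that
\[
\sum_{j\leq J_0}a_j\leq\cH_0(J_0m)+o(N)\leq H(X_{J_0m})+o(N)=hJ_0m+o(N),
\]
where the last entropy is taken under $\mu$. Summing over $j$ proves the lemma.
\end{proof}

By Lemma \ref{lem:block}, \eqref{eq:crude} and \eqref{eq:interp}, we have $\|\Phi-\E_I\Phi\|_2^2\ll(1+\delta_I)^{2/3}L^{2/3}$. There are at most $N/L$ blocks. So \eqref{eq:ES}, Lemma \ref{lem:average} and H\"older's inequality give
\[
\sum_{j\leq J_0}v_j\ll NL^{-1/3}(\log L)^{2/3}.
\]
This is at most $\eps N$ for large $L$. The remaining segments contribute $O(\eps N+m)$ by \eqref{eq:crude}. This proves Proposition \ref{prop:key}.

\medskip
\noindent\textbf{Part 4. The limit theorems.}

Fix $\eps$, a sufficiently large $L\geq1/\eps$, and the corresponding $m$. Let $\rho_L=\Var(W_L)/L$.

First take $Q=\mu$ and $\cN=\{N\}$, and let $\Theta$ be the identity. By \eqref{eq:ES} and Proposition \ref{prop:key}, $\Var(F_N-W_N)\ll\eps N$. With \eqref{eq:Fl} this gives
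\[
\limsup_{N\to\infty}\frac{\|\ell_N-H_N-W_N\|_2}{\sqrt N}\ll\sqrt\eps.
\]
Every limit point of $\sqrt{\Var(\ell_N)/N}$ is therefore within $O(\sqrt\eps)$ of $\sqrt{\rho_L}$, for all large $L$. Since $\eps$ is arbitrary, $\rho_L$ and $\Var(\ell_N)/N$ converge to the same finite limit, which is $\rho$. The central limit theorem for $W_N$ now implies the one for $\ell_N$.

Next take $\cN=[(1-\eps)N,N]$, and let $\Theta$ be the maximum norm. By Lemma \ref{lem:mean} and Doob's inequality, $\E\Phi_0\ll\sqrt N$. Suppose that $N$ is large and $\mu(\Phi_0\geq x)>(\log N)^{-2}$. Then $D\leq2\log\log N$ in Proposition \ref{prop:hybrid}. We have $J\ll\eps N$, and $\sum_jv_j\ll\eps N$ by Proposition \ref{prop:key}. Hence $x\ll\sqrt{\eps N\log\log N}$. Using \eqref{eq:Fl2}, we conclude that for all large $N$,
\[
\mu\Big(\max_{(1-\eps)N\leq n\leq N}|\ell_n-H_n-W_n|\geq C\sqrt{\eps N\log\log N}\Big)\leq\frac2{(\log N)^2},
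\]
where $C$ does not depend on $\eps$ or $L$. The Borel--Cantelli Lemma along $N=\lfloor(1+\eps)^l\rfloor$ gives
\[
\limsup_{n\to\infty}\frac{|\ell_n-H_n-W_n|}{\Lambda(n)}\ll\sqrt\eps\qquad\text{almost surely}.
\]
By the classical law of the iterated logarithm, $W_n/\Lambda(n)$ has upper and lower limits $\pm\sqrt{\rho_L}$. Letting $L\to\infty$ and $\eps\to0$ proves the law of the iterated logarithm for $\ell_n$. The formula for $\kappa$ follows since $H_n/n\to\min\{h,\chi\}$.\qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

\begin{proof}[Proof of (a)]
We use a standard transversality calculation, as in \cite{JPS}. Write $\pi_t$ and $\nu_t$ to show the dependence on $t=(t_1,t_2,t_3)$, which we restrict to a bounded cube. Let
\[
S_k=-\log(p_{i_1}\cdots p_{i_k})-k\chi,\qquad m_n=\min_{0\leq k\leq n}S_k.
\]
Then $(S_k)$ is a centred random walk with step variance $\rho_p$. This is positive because $h_p<\log3$.

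Suppose that $\iii$ and $\jjj$ first differ at position $k+1$. In the linear form $t\mapsto\pi_t\iii-\pi_t\jjj$, the coefficient of $t_{i_{k+1}}$ is at least $\lambda^k(1-\lambda/(1-\lambda))>0$. So there are no exact overlaps for almost every $t$. Moreover, the set of $t$ with $|\pi_t\iii-\pi_t\jjj|\leq\lambda^n$ has measure $O(\lambda^{n-k})$. Integrating over $\jjj$ gives
\[
\int\nu_t(B(\pi_t\iii,\lambda^n))\,dt\ll\sum_{k=0}^np_{i_1}\cdots p_{i_k}\lambda^{n-k}\leq(n+1)e^{-\chi n-m_n}.
\]
By Markov's inequality, the Borel--Cantelli Lemma and Fubini's theorem, $\ell_n\geq\chi n+m_n-O(\log n)$ for almost every $t$ and $\iii$.

In the other direction, for each $k\leq n$ we have
\[
\nu_t(B(\pi_t\iii,\lambda^n))\geq p_{i_1}\cdots p_{i_k}\,\nu_t(B(\pi_t\sigma^k\iii,\lambda^{n-k})).
\]
By covering the attractor with intervals, we see that the last factor is smaller than $\lambda^{n-k}n^{-3}$ with probability $O(n^{-3})$. Almost surely this happens for no $k\leq n$ once $n$ is large. Therefore
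\[
\ell_n=\chi n+m_n+O(\log n).
\]
By Donsker's theorem and the reflection principle, $m_n/\sqrt n\to-\sqrt{\rho_p}|Z|$ in distribution. Since $\Var\ell_n\ll n$, the mean of $(\ell_n-\chi n)/\sqrt n$ converges to the mean of this limit. This proves (a).
\end{proof}

\begin{proof}[Proof of (b)]
We approximate very rapidly by parameters with exact overlaps. Constructions of this kind appear in \cite{Bak,BaKa}. We may assume that $g(n)\leq n^{1/4}$. Let $t=\sum_j10^{-n_j}$ for a rapidly increasing sequence $(n_j)$, and let $t^{(j)}$ be the sum of the first $j$ terms.

The IFS with translations $0,1,t^{(j)}$ has an exact overlap, because $t^{(j)}$ has a finite decimal expansion with digits $0$ and $1$. Its random walk entropy $h^{(j)}$ is therefore less than $h_p$. At $n=n_{j+1}$, the coding maps for $t$ and $t^{(j)}$ differ by $O(\lambda^n)$. So by \eqref{eq:compare}, $H_n\leq h^{(j)}n+o(n)$, where the error term depends only on $n_1,\ldots,n_j$ and $p$. Choosing each $n_{j+1}$ large enough gives $H_n\leq h_pn-n/g(n)$ at these values of $n$.

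The number $t$ is irrational. Each value of $X_n$ has the form $a+bt$, where $a$ and $b$ are rationals whose decimal digits record the word. So there are no exact overlaps. The assertion about $R_{\psi_c}$ is proved at the end of the next section.
\end{proof}

\section{Applications to recurrence}\label{sec:rec}

We return to a general homogeneous self-affine measure. The following elementary lemma converts estimates for balls into statements about recurrence.

\begin{lemma}\label{lem:rec}
Suppose that $\psi$ is eventually non-increasing and that $\psi(n)\geq n^{-C}$ for some $C$ and all large $n$.
\begin{enumerate}
\item[(a)] If almost surely $\nu(B(\pi\iii,3\psi(n)))\leq1/(n\log^2n)$ for all large $n$, then $\mu(R_\psi)=0$.
\item[(b)] If almost surely $\nu(B(\pi\iii,\psi(n)/3))\geq(\log n)^3/n$ for infinitely many $n$, then $\mu(R_\psi)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $k=\lceil C'\log n\rceil$, with $C'$ so large that $\|\pi-X_k\|_\infty\leq\psi(n)/9$ for all large $n$.

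Under the hypothesis of (a), almost every $\iii\in R_\psi$ satisfies, for infinitely many $n$, both
\[
\nu(B(X_k(\iii),2\psi(n)))\leq\frac1{n\log^2n}\qquad\text{and}\qquad\pi(\sigma^n\iii)\in B(X_k(\iii),2\psi(n)).
\]
For large $n$ the point $\pi(\sigma^n\iii)$ has law $\nu$ and is independent of $X_k$. So these events have summable probabilities, and (a) follows.

For (b), condition on the first $k$ digits. The events
\[
\|X_k(\sigma^{lk}\iii)-X_k(\iii)\|\leq5\psi(n)/9,\qquad1\leq l\leq n/k,
\]
are then independent, and their common probability $q$ is at least $\nu(B(\pi\iii,\psi(n)/3))$. The probability that $q\geq(\log n)^3/n$ and none of them occurs is at most $\exp(-\lfloor n/k\rfloor(\log n)^3/n)$, which is summable. So almost surely one of them occurs for infinitely many $n$. When it does and $n$ is large, $\|\pi(\sigma^{lk}\iii)-\pi\iii\|\leq\psi(n)\leq\psi(lk)$. Since $k\to\infty$, we get $\iii\in R_\psi$.
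\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rec}]
For $c\in\R$ and large $n$, let $\phi_c(n)=\lambda^j$, where $j$ is the largest integer with $H_j<\log n+c\Lambda(\log n)$. Since $H_j\gg j$, the function $\phi_c$ satisfies the standing assumptions of Lemma \ref{lem:rec}. Moreover,
\[
H_\nu(\phi_c(n))=\log n+c\Lambda(\log n)+O(1).
\]
Fix $a>0$. Every small $r$ lies in an interval $(a\phi_c(n+1),a\phi_c(n)]$, and then $H_\nu(r)=H_\nu(\phi_c(n))+O(1)$. The upper limit in \eqref{eq:kappa} is therefore attained along the radii $a\phi_c(n)$. Hence
\[
\limsup_{n\to\infty}\frac{\log\big(n\,\nu(B(\pi\iii,a\phi_c(n)))\big)}{\Lambda(\log n)}=\kappa-c\qquad\text{almost surely}.
\]
Since $\log\log n=o(\Lambda(\log n))$, Lemma \ref{lem:rec} gives $\mu(R_{\phi_c})=0$ for $c>\kappa$ and $\mu(R_{\phi_c})=1$ for $c<\kappa$. As $H_\nu$ is monotone, we eventually have $\psi\leq\phi_{\kappa+\eps/2}$ in case (a) and $\psi\geq\phi_{\kappa-\eps/2}$ in case (b). The theorem follows.
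\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:sharp}(b)]
Let $m=n_j$, so that $H_m\leq h_pm-m^{3/4}$. By \eqref{eq:conc}, almost surely $\ell_m\leq h_pm-m^{3/4}/2$ for all large $j$. Let $n$ be the largest integer with $\psi_c(n)\geq3\lambda^m$. Then $\log n=h_pm+O_c(\Lambda(m))$. So for all large $j$,
\[
\nu(B(\pi\iii,\psi_c(n)/3))\geq e^{-\ell_m}\geq(\log n)^3/n.
\]
Lemma \ref{lem:rec}(b) gives $\mu(R_{\psi_c})=1$.
\end{proof}

\end{document}
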